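\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\W}{\mathscr{W}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\title[Symmetric potentials and Lebesgue norms]{Symmetric potentials have the least norm in $\mathscr{L}_2$ \\ and in no other Lebesgue space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Among all potentials on an interval with a given Dirichlet spectrum, the symmetric one has the least $\mathscr{L}_2$ norm. We prove that this fails in every other Lebesgue space, even up to a constant factor. In fact, the $\mathscr{L}_p$ norm of the symmetric potential admits a linear bound in terms of the $\mathscr{L}_s$ norm of an arbitrary isospectral potential if and only if $p \le 2 \le s$, and outside this range one loses a power of the norm. It follows that, for every $p \ne 2$ and every symmetric reference potential, including zero, the nearest potential with finitely many prescribed eigenvalues is in general neither symmetric nor unique.
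\end{abstract}
\maketitle

\tableofcontents

\section{Introduction} \label{sec:introduction}

The eigenvalues of the Dirichlet problem
\begin{equation} \label{eq:SL}
  -y''(x) + q(x) y(x) = \lambda y(x), \qquad y(0) = y(\pi) = 0
\end{equation}
do not determine the real potential $q$. By classical theorems of Borg~\cite{B46} and Levinson~\cite{L49}, they do determine it if $q$ is summable and \emph{symmetric}, i.e., $q(x) = q(\pi - x)$. P\"{o}schel and Trubowitz~\cite{PT87} showed that the potentials isospectral to a given $q \in \Leb_2(0, \pi)$ form an infinite-dimensional manifold, that this manifold contains exactly one symmetric potential $\E q$, and that $\E q$ is its closest point to the origin:
\begin{equation} \label{eq:PT}
  \| \E q \|_2 \le \| q \|_2.
\end{equation}
Thus the two natural ways of selecting a potential with a given spectrum, by symmetry and by size, lead to the same result in $\Leb_2$.

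Selection by size has since been studied in other norms and for finite sets of data; see, e.g., \cite{QC16}, \cite{IV19a}, and the references in \cite{V26}. In the \emph{inverse optimal spectral problem} of Ilyasov and Valeev one prescribes $m$ eigenvalues and looks for a potential that has them and is closest in $\Leb_p$ to a reference potential $q_0$. These authors conjectured, in the setting of $\Leb_2$, that the solution is unique~\cite[Section 4]{IV19b}. Valeev~\cite{V26} has recently extended the theory to $1 < p < \infty$, proved that uniqueness is generic in the sense of Baire, and found examples with two solutions in the presence of a sufficiently high symmetric barrier. Such examples leave open the most basic case $q_0 = 0$, in which one simply asks for the smallest potential. Since reflection preserves both the spectrum and the norm, a unique solution of this problem would have to be symmetric.

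One is therefore led to ask whether (\ref{eq:PT}) holds in $\Leb_p$. For the total variation norm, which corresponds to $p = 1$, Zhao, Qi and Chen~\cite[Section 9]{ZQC26} gave an example in which the symmetric potential is not the smallest, and posed the problem of describing the true minimizer. As far as we know, the question has been open for every $p \ne 1, 2$, and for no $p \ne 2$ has it been decided whether the symmetric potential is at least minimal up to a constant factor. The linearized problem suggests a positive answer, because the derivative of $\E$ at zero takes a function to its symmetric part and is hence a contraction in every $\Leb_p$.

\begin{figure}[ht]
  \begin{tikzpicture}[scale=3.4]
    \fill[blue!20] (0,0.5) rectangle (0.5,1);
    \draw[thick] (0,0.5) rectangle (0.5,1);
    \draw[gray] (0,0) rectangle (1,1);
    \draw[dashed] (0,0) -- (1,1);
    \draw[->] (0,0) -- (1.15,0) node[right] {$1/s$};
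    \draw[->] (0,0) -- (0,1.15) node[above] {$1/p$};
    \fill (0.5,0.5) circle (0.018) node[below right] {$p = s = 2$};
    \node[below] at (0.5,0) {$1/2$};
    \node[below] at (1,0) {$1$};
    \node[left] at (0,0.5) {$1/2$};
    \node[left] at (0,1) {$1$};
  \end{tikzpicture}
  \caption{Exponents for which the estimate (\ref{eq:question}) is true}
  \label{fig:square}
\end{figure}

We answer both questions in the negative for all $p \ne 2$. More generally, we show in Theorem~\ref{thm:main} that an estimate
\begin{equation} \label{eq:question}
  \| \E q \|_p \le C \left( 1 + \| q \|_s \right)
\end{equation}
holds only if it follows from (\ref{eq:PT}) and H\"{o}lder's inequality, that is, only for $p \le 2 \le s$ (see Figure~\ref{fig:square}). The failure is by a power. For example, there are smooth potentials whose $\Leb_1$ norm is at most $M$, with $M$ arbitrarily large, while that of $\E q$ exceeds $M^{3/2 - \varepsilon}$. For the supremum norm we obtain the exponent $4/3 - \varepsilon$. As a consequence, for $p \ne 2$ the inverse optimal spectral problem fails to be uniquely solvable for \emph{every} symmetric reference potential, and all symmetric potentials that fit the data can be worse than the optimal one by any prescribed factor (Theorem~\ref{thm:finite}).

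The proof rests on the following observation. If $q$ is supported near the left endpoint then, to a high order of perturbation theory, $\E q$ consists of two mirror copies of a potential whose Jost function is the square root of that of $q$. The Taylor series of $\E$ therefore contains convolution powers, and these can be much more concentrated, or much more spread out, than the original function. The situation is familiar from the study of functions operating on Fourier transforms \cite{HKKR59}, \cite{R59}, from which we take the use of Rudin--Shapiro polynomials. The difficulty is that a single Taylor coefficient says nothing about large potentials unless the radius of convergence is under control. We obtain this control by taking $q$ in the factorized form $V' + V^2$ of the Darboux and Miura transformations \cite{C55}, \cite{M68}. The equation then becomes a first-order system, whose transfer matrix we estimate by a dyadic decomposition in the spirit of Christ and Kiselev~\cite{CK01}.

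Section~\ref{sec:preliminaries} collects the notation and the known results that we use. In Section~\ref{sec:curve} we follow the symmetric potential along a curve of factorized potentials: Subsection~\ref{ss:taylor} identifies a part of one Taylor coefficient, Subsection~\ref{ss:RS} specifies the curve, and Subsection~\ref{ss:continuation} passes from the coefficient to the potential itself. In Section~\ref{sec:applications} we derive the two families of counterexamples (Subsections~\ref{ss:large} and~\ref{ss:small}), characterize the admissible exponents (Subsection~\ref{ss:main}), and treat finitely many eigenvalues (Subsection~\ref{ss:finite}).

\section{Preliminaries} \label{sec:preliminaries}

Everything in this section is standard. We record it in the form in which it will be applied.

\subsection{Notation} \label{ss:notation}

We write $\| \cdot \|_p$ for the norm in $\Leb_p = \Leb_p(0, \pi)$, with the value $+\infty$ allowed, and $\mathscr{D}$ for the set of real infinitely differentiable functions with compact support in $(0, \pi)$. For functions on $[0, \infty)$ with bounded support we put
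\begin{equation*}
  \widehat{h}(k) := \int_0^\infty h(t) e^{2 i k t} \,\du t, \qquad (g * h)(t) := \int_0^t g(t - \tau) h(\tau) \,\du \tau,
\end{equation*}
so that $\widehat{g * h} = \widehat{g} \, \widehat{h}$, and we denote the $r$-th convolution power of $h$ by $h^{*r}$. Let $\W_\beta$ be the space of absolutely continuous functions on $[0, \infty)$ that have a square integrable derivative and vanish on $[\beta, \infty)$. The formula $(g * h)' = g(0) h + g' * h$ shows that $\W_\alpha * \W_\beta \subset \W_{\alpha + \beta}$.

Let $\varphi(x, \lambda)$ be the solution of the equation in (\ref{eq:SL}) with $\varphi(0, \lambda) = 0$ and $\varphi'(0, \lambda) = 1$. The \emph{characteristic function} $\chi_q(\lambda) := \varphi(\pi, \lambda)$ is entire in $\lambda$ and in the complex potential $q \in \Leb_2$. For real $q$ we denote the eigenvalues by $\lambda_1(q) < \lambda_2(q) < \ldots$ and the \emph{norming constants} by $\gamma_n := \| \varphi(\cdot, \lambda_n) \|_2^2$. Then \cite[Chapter 2]{PT87}
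\begin{equation*}
  \chi_q(\lambda) = \pi \prod_{n=1}^\infty \frac{\lambda_n - \lambda}{n^2}, \qquad \gamma_n = \chi_q'(\lambda_n) \, \varphi'(\pi, \lambda_n).
\end{equation*}

\subsection{The symmetric potential} \label{ss:symmetric}

The next statement combines Theorem 3.1, Corollary 4.1, and Theorem 6.2 of~\cite{PT87}.

\begin{theorem}[P\"{o}schel--Trubowitz] \label{thm:PT}
  Every real $q \in \Leb_2$ is isospectral to exactly one symmetric potential $\E q \in \Leb_2$, and $\| \E q \|_2 < \| q \|_2$ unless $q = \E q$. The map $\E \colon \Leb_2 \to \Leb_2$ is real analytic.
\end{theorem}

Isospectral potentials share their characteristic function, and $\varphi'(\pi, \lambda_n) = (-1)^n$ for a symmetric potential. Hence the norming constants of $\E q$ are
\begin{equation} \label{eq:gamma}
  \gamma_n = (-1)^n \chi_q'(\lambda_n).
\end{equation}

To recover $\E q$ from these data we use the Gelfand--Levitan equation \cite{GL51}, \cite[Section 1.5]{FY01}. Suppose that $\lambda_n = k_n^2$ with $k_n > 0$, put $a_n := \pi / (2 k_n^2 \gamma_n)$, and let
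\begin{equation} \label{eq:f}
  f(t) := \frac{1}{\pi} \sum_{n=1}^\infty \left( a_n \cos k_n t - \cos n t \right), \qquad F(x, t) := f(x - t) - f(x + t).
\end{equation}
The series converges to a continuous function on $(-2\pi, 2\pi)$, and for each $x \in (0, \pi)$ the equation
\begin{equation*}
  G(x, t) + F(x, t) + \int_0^x G(x, \tau) F(\tau, t) \,\du \tau = 0, \qquad 0 \le t \le x,
\end{equation*}
has a unique solution, which satisfies $2 G(x, x) = \int_0^x \E q$. Denote by $\mathbf{F}_x$ the integral operator in $\Leb_2(0, x)$ with kernel $F$, and set
\begin{equation} \label{eq:Gamma}
  \Gamma(x) := \int_0^x F(x, t) \left[ (\Id + \mathbf{F}_x)^{-1} F(x, \cdot) \right](t) \,\du t.
\end{equation}
Taking $t = x$ in the equation, we find $G(x, x) = -f(0) + f(2x) + \Gamma(x)$. An integration by parts now gives
\begin{equation} \label{eq:GL}
  \int_0^\pi (\E q)(x) \, g(x) \,\du x = -2 \int_0^\pi \left( f(2x) + \Gamma(x) \right) g'(x) \,\du x, \qquad g \in \mathscr{D}.
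\end{equation}

\subsection{Jost functions} \label{ss:jost}

Let $u$ be a complex square integrable function on $(0, \infty)$ supported in $[0, 1]$, and let $\theta(x, k)$ be the solution of $-y'' + u y = k^2 y$ that equals $e^{i k x}$ for $x \ge 1$. The \emph{Jost function} of $u$ is $J_u(k) := \theta(0, k)$. Iterating the Volterra equation
\begin{equation*}
  e^{-i k x} \theta(x, k) = 1 + \int_x^1 \left( \int_0^{t - x} e^{2 i k \tau} \,\du \tau \right) u(t) \, e^{-i k t} \theta(t, k) \,\du t,
\end{equation*}
we obtain
\begin{equation} \label{eq:series}
  J_u = 1 + \sum_{l=1}^\infty \left( B_l(u, \ldots, u) \right)^{\wedge},
\end{equation}
where
\begin{multline*}
  B_l(u_1, \ldots, u_l) := \int_{0 < x_1 < \ldots < x_l} u_1(x_1) \cdots u_l(x_l) \\
  \times \mathbf{1}_{[0, x_1]} * \mathbf{1}_{[0, x_2 - x_1]} * \cdots * \mathbf{1}_{[0, x_l - x_{l-1}]} \,\du x_1 \cdots \du x_l.
\end{multline*}
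The convolution of indicator functions appearing here is supported in $[0, x_l]$, and for $l \ge 2$ it is Lipschitz continuous with constant $1$. Therefore $B_l(u_1, \ldots, u_l) \in \W_\beta$ whenever all the arguments are supported in $[0, \beta]$. The first term is $B_1(u)(t) = \int_t^\infty u$, so $B_1$ is a bijection of $\Leb_2(0, \beta)$ onto $\W_\beta$ with inverse $h \mapsto -h'$. The same iteration gives
\begin{equation} \label{eq:decay}
  |J_u(k) - 1| \le \exp \left( \frac{e^2 \| u \|_1}{|k|} \right) - 1, \qquad |\operatorname{Im} k| \le 1, \quad k \ne 0.
\end{equation}

If a potential consists of two pieces, one near each endpoint, then its spectrum depends only on the product of their Jost functions.

\begin{lemma} \label{lem:product}
  If $u$ and $v$ are supported in $[0, 1]$ and $q(x) = u(x) + v(\pi - x)$, then
\begin{equation*}
  2 i k \, \chi_q(k^2) = e^{i k \pi} J_u(-k) J_v(-k) - e^{-i k \pi} J_u(k) J_v(k).
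\end{equation*}
\end{lemma}
\begin{proof}
Let $k \ne 0$. The solution $\varphi_u$ corresponding to the potential $u$ equals $(J_u(-k) \theta(x, k) - J_u(k) \theta(x, -k)) / (2 i k)$, since the latter has the right initial values. Hence
\begin{equation*}
  2 i k \, \varphi_u(x, k^2) = J_u(-k) e^{i k x} - J_u(k) e^{-i k x}, \qquad x \ge 1,
\end{equation*}
and likewise for $v$. By the constancy of the Wronskian, $\chi_q$ is the value of $\varphi_u' \varphi_v + \varphi_u \varphi_v'$ at $\pi / 2$. Substitution gives the result.
\end{proof}

\section{Factorized potentials} \label{sec:curve}

We fix an integer $r \ge 2$. Given $V \in \mathscr{D}$ with support in $(0, 1/r)$, we consider the curve of potentials
\begin{equation} \label{eq:curve}
  q_z := z V' + z^2 V^2, \qquad z \in \mathbb{C}.
\end{equation}
For real $z$ the quadratic form of the problem (\ref{eq:SL}) with this potential is $\int_0^\pi (y' - z V y)^2$, so there are no negative eigenvalues.

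\subsection{A Taylor coefficient} \label{ss:taylor}

By Theorem~\ref{thm:PT}, the map $z \mapsto \E q_z$ has a Taylor expansion in $\Leb_2$ near $z = 0$. Its coefficients are complicated, but far enough from the support of $V$ only one term survives.

\begin{lemma} \label{lem:taylor}
  On the interval $(1 - 1/r, 1)$, the coefficient of $z^r$ in the expansion of $\E q_z$ equals $\left| \binom{1/2}{r} \right| (V^{*r})'$.
\end{lemma}
\begin{proof}
From (\ref{eq:series}) we have $J_{q_z} = 1 + \sum_{j \ge 1} z^j \widehat{h}_j$, where $h_j \in \W_{1/r}$ and $h_1 = B_1(V') = -V$. The square root of this power series is $1 + \sum_{j \ge 1} z^j \widehat{g}_j$ with
\begin{equation*}
  g_j = \sum_{l=1}^j \binom{1/2}{l} \sum_{j_1 + \ldots + j_l = j} h_{j_1} * \cdots * h_{j_l}.
\end{equation*}
The term with $l = j$ is $\binom{1/2}{j} (-V)^{*j} \in \W_{j/r}$, and all the other terms belong to $\W_{(j-1)/r}$. We define real functions $u_1, \ldots, u_r$ successively by
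\begin{equation} \label{eq:recursion}
  B_1(u_j) = g_j - \sum_{l=2}^j \sum_{j_1 + \ldots + j_l = j} B_l(u_{j_1}, \ldots, u_{j_l}).
\end{equation}
By induction, the double sum belongs to $\W_{(j-1)/r}$, and $u_j$ is a square integrable function supported in $[0, j/r]$. In particular,
\begin{equation} \label{eq:u_r}
  u_r = -\binom{1/2}{r} \left( (-V)^{*r} \right)' = \left| \binom{1/2}{r} \right| (V^{*r})' \quad \text{on } (1 - 1/r, 1).
\end{equation}

The relations (\ref{eq:recursion}) mean that the square of the Jost function of $\sum_{j=1}^r z^j u_j$ equals $J_{q_z} + O(z^{r+1})$ at each $k$. By Lemma~\ref{lem:product}, the symmetric potential
\begin{equation*}
  v_z(x) := \sum_{j=1}^r z^j \left( u_j(x) + u_j(\pi - x) \right)
\end{equation*}
therefore satisfies
\begin{equation} \label{eq:agree}
  \chi_{v_z}(n^2) = \chi_{q_z}(n^2) + O(z^{r+1}) = \chi_{\E q_z}(n^2) + O(z^{r+1})
\end{equation}
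for every fixed integer $n \ge 1$, as $z \to 0$ along the real line.

We claim that $\E q_z = v_z + O(z^{r+1})$ in $\Leb_2$. Both sides vanish at $z = 0$. Suppose that $\E q_z - v_z = z^j h + O(z^{j+1})$ for some $1 \le j \le r$. The derivative of $q \mapsto \chi_q(n^2)$ at $q = 0$ in the direction $h$ is $(-1)^{n+1} n^{-2} \int_0^\pi h(x) \sin^2 n x \,\du x$, and (\ref{eq:agree}) forces it to vanish for all $n$. Letting $n \to \infty$ we get $\int_0^\pi h = 0$, and so $h$ is orthogonal to $\cos 2 n x$ for every $n \ge 0$. Since $h$ is symmetric, it is zero. This proves the claim, and the lemma follows from (\ref{eq:u_r}).
\end{proof}

\subsection{Rudin--Shapiro potentials} \label{ss:RS}

The Rudin--Shapiro polynomials~\cite{R59} are defined by $R_0 = S_0 = 1$ and
\begin{equation*}
  R_{j+1}(w) = R_j(w) + w^{2^j} S_j(w), \qquad S_{j+1}(w) = R_j(w) - w^{2^j} S_j(w).
\end{equation*}
By the parallelogram law, $|R_j|^2 + |S_j|^2 = 2^{j+1}$ on the unit circle. Let $\nu$ be a large integer and $N := 2^\nu$. The polynomial $R_\nu$ has $N$ coefficients, all equal to $\pm 1$. If we cut their sequence into consecutive blocks of length $2^j$, then each block is, up to sign, the sequence of coefficients of $R_j$ or $S_j$.

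We work with the polynomial
\begin{equation} \label{eq:P}
  P(w) := N^{-1/2} \sum_{l=1}^r w^{m_l} R_\nu(w^{d_l}) = \sum_{m=0}^{L-1} c_m w^m,
\end{equation}
where the parameters are chosen in one of two ways:
\begin{itemize}
  \item[(A)] $r = 2$, \ $(m_1, d_1) = (0, 1)$, \ $(m_2, d_2) = (2N - 1, -1)$, \ $L = 2N$;
  \item[(B)] $r \ge 2$, \ $m_l = r (r+1)^{l-1} N^r$, \ $d_l = N^{l-1}$, \ $L = r (r+1)^r N^r$.
\end{itemize}
In both cases the exponents of the $r$ summands in (\ref{eq:P}) lie in pairwise disjoint intervals. Thus $r N$ of the numbers $c_m$ equal $\pm N^{-1/2}$ and the others vanish. Fix a nonnegative $\psi \in \mathscr{D}$ with support in $(0, 1/r)$ and integral $1$, and put
\begin{equation} \label{eq:V}
  K := r^2 L, \qquad x_0 := \frac{1}{r} - \frac{1}{r^2}, \qquad V(x) := K \sum_{m=0}^{L-1} c_m \psi \left( K (x - x_0) - m \right).
\end{equation}
This function consists of $r$ consecutive trains of $N$ disjoint bumps each, and its support lies in $(x_0, 1/r)$.

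From now on $q_z$ is the curve (\ref{eq:curve}) built from this $V$, and $C$ stands for positive constants that depend only on $r$ and $\psi$. Note that $C^{-1} \nu \le \log K \le C \nu$. For $|z| \le 1$ we have $|q_z| \le C K^2 N^{-1/2}$, and the support of $q_z$ has measure at most $N / K$. Hence
\begin{equation} \label{eq:size}
  \| q_z \|_s \le C K^{3/2} (N / K)^{1/s - 1/2}, \qquad |z| \le 1, \quad 1 \le s \le \infty.
\end{equation}
These potentials are large, but the cancellation between the bumps keeps their Jost functions close to $1$ in the disk of radius
\begin{equation*}
  \rho := \frac{1}{22 (\nu + 1)}.
\end{equation*}

\begin{lemma} \label{lem:jost}
  If $|z| \le \rho$ and $|\operatorname{Im} k| \le 1$, then $|J_{q_z}(k) - 1| \le C \min \{ 1 / \nu, K^2 / |k| \}$.
\end{lemma}
\begin{proof}
Let $(\alpha, \beta)^T$ be a solution of the system
\begin{equation*}
  \begin{pmatrix} \alpha \\ \beta \end{pmatrix}' = A(x) \begin{pmatrix} \alpha \\ \beta \end{pmatrix}, \qquad A(x) := z V(x) \begin{pmatrix} 0 & e^{-2 i k x} \\ e^{2 i k x} & 0 \end{pmatrix}.
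\end{equation*}
The functions $y = \alpha e^{i k x} + \beta e^{-i k x}$ and $\widetilde{y} = i k (\alpha e^{i k x} - \beta e^{-i k x})$ satisfy $y' = z V y + \widetilde{y}$ and $\widetilde{y}\,' = -z V \widetilde{y} - k^2 y$, so that $-y'' + q_z y = k^2 y$. Consequently $J_{q_z}(k) = \alpha(0) + \beta(0)$ for the solution with $\alpha(1) = 1$ and $\beta(1) = 0$. For an interval $I$, let $T_I$ be the matrix that takes the value of a solution at the right end of $I$ to its value at the left end, and let
\begin{equation*}
  \Delta_I := T_I - \Id + \int_I A(x) \,\du x.
\end{equation*}

Consider one of the trains, and divide the convex hull of its support into $N$ intervals containing one bump each. Grouping these into consecutive blocks of $2^j$, we obtain the \emph{intervals of level} $j$, where $0 \le j \le \nu$. If $I$ has level $j$, the block structure of $R_\nu$ gives
\begin{equation*}
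  \left| \int_I V(x) e^{\pm 2 i k x} \,\du x \right| \le N^{-1/2} \, 2^{(j+1)/2}, \qquad k \in \mathbb{R}.
\end{equation*}
These integrals are entire functions of $k$ of exponential type at most $2$. By the Phragm\'{e}n--Lindel\"{o}f principle, the bound remains valid for $|\operatorname{Im} k| \le 1$ after multiplication by $e^2$. Since $\sqrt{2} e^2 < 11$, we have, in the operator norm,
\begin{equation} \label{eq:sigma}
  \left\| \int_I A(x) \,\du x \right\| \le \sigma_j := 11 \rho \, 2^{(j - \nu)/2}.
\end{equation}
Observe that $2 (j + 1) \sigma_j \le 1$ and $\sigma_{j+1}^2 = 2 \sigma_j^2$.

We prove by induction that every interval $I$ of level $j$ satisfies
\begin{equation} \label{eq:induction}
  \| \Delta_I \| \le 2 (j + 1) \sigma_j^2, \qquad \| T_I - \Id \| \le 2 \sigma_j.
\end{equation}
The second inequality follows from the first and (\ref{eq:sigma}). At level $0$ we have $\int_I \| A \| \le e^2 \rho N^{-1/2} \le \sigma_0$, and hence $\| \Delta_I \| \le e^{\sigma_0} - 1 - \sigma_0 \le \sigma_0^2$. If $I$ has level $j + 1$ and consists of the intervals $I'$ and $I''$ of level $j$, in this order, then $T_I = T_{I'} T_{I''}$. Therefore
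\begin{equation*}
  \Delta_I = \Delta_{I'} + \Delta_{I''} + (T_{I'} - \Id) (T_{I''} - \Id),
\end{equation*}
and $\| \Delta_I \| \le 4 (j + 1) \sigma_j^2 + 4 \sigma_j^2 = 2 (j + 2) \sigma_{j+1}^2$, as required.

For $j = \nu$, (\ref{eq:induction}) says that the matrix of the whole train is within $1 / (\nu + 1)$ of the identity. Multiplying the matrices of the $r$ trains, we get $|J_{q_z}(k) - 1| \le C / \nu$. This proves the lemma for $|k| \le K^2$. For $|k| > K^2$ the other bound follows from (\ref{eq:decay}) and $\| q_z \|_1 \le C K^2$.
\end{proof}

\subsection{Analytic continuation} \label{ss:continuation}

We next continue $\E q_z$, as a distribution, to the whole disk $|z| < \rho$. Any bound that is polynomial in $K$ will be sufficient.

\begin{lemma} \label{lem:continuation}
  Let $\nu$ be sufficiently large. For every $g \in \mathscr{D}$ the function
\begin{equation*}
  \Lambda(z) := \int_0^\pi (\E q_z)(x) \, g(x) \,\du x, \qquad -\rho < z < \rho,
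\end{equation*}
extends holomorphically to the disk $|z| < \rho$ and satisfies $|\Lambda(z)| \le C K^4 \| g' \|_\infty$ there.
\end{lemma}
\begin{proof}
We first continue the spectral data. Put
\begin{equation*}
  D(k) := k \, \chi_{q_z}(k^2), \qquad \eta_n := \min \left\{ \frac{1}{\nu}, \frac{K^2}{n + 1} \right\}, \quad n \ge 0.
\end{equation*}
By Lemma~\ref{lem:product} with $v = 0$ and Lemma~\ref{lem:jost}, we have $|D(k) - \sin \pi k| \le C \eta_n$ for $|k - n| \le 1$. Moreover, $|\sin \pi k| \ge 2 |k - n|$ for $|k - n| \le 1/2$. If $\nu$ is large, Rouch\'{e}'s theorem shows that $D$ has no zeros on the circle $|k - n| = 1/2$ and exactly one zero $k_n = k_n(z)$ inside it. This zero is simple and hence holomorphic in $z$. Let
\begin{equation*}
  a_n = a_n(z) := \frac{(-1)^n \pi}{D'(k_n)}.
\end{equation*}
The above inequalities and Cauchy's estimate for $D'(k) - \pi \cos \pi k$ yield
\begin{equation} \label{eq:data}
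  |k_n - n| + |a_n - 1| \le C \eta_n.
\end{equation}

Suppose that $z$ is real. Then the $k_n$ are real, and the closed disks $|k - n| \le 1/2$ cover $[0, \infty)$. The zero $k_0 = 0$ is simple, so $\chi_{q_z}(0) \ne 0$. As there are no negative eigenvalues, we conclude that $\lambda_n(q_z) = k_n^2$ for all $n \ge 1$. Since $D'(k_n) = 2 k_n^2 \chi_{q_z}'(k_n^2)$, formula (\ref{eq:gamma}) shows that $k_n$ and $a_n$ are exactly the numbers that enter (\ref{eq:f}) for the potential $\E q_z$. It is thus enough to continue the right-hand side of (\ref{eq:GL}).

Following Duffin and Eachus~\cite{DE42}, we expand $e^{\pm i (k_n - n) t}$ in a power series and apply Parseval's identity to each term. For any finite sequence $\{ \xi_n \}_{n \ge 1}$ this gives, with norms in $\Leb_2(-2\pi, 2\pi)$,
\begin{equation} \label{eq:DE}
\begin{aligned}
  \left\| \sum_n \xi_n \left( e^{\pm i k_n t} - e^{\pm i n t} \right) \right\| & \le \sum_{j=1}^\infty \frac{(2\pi)^j}{j!} \left\| \sum_n \xi_n (k_n - n)^j e^{\pm i n t} \right\| \\
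  & \le C \left( \sum_n |\xi_n|^2 \eta_n^2 \right)^{1/2}.
\end{aligned}
\end{equation}
Write the general term of the series in (\ref{eq:f}) as $a_n (\cos k_n t - \cos n t) + (a_n - 1) \cos n t$. By (\ref{eq:data}) and (\ref{eq:DE}), the series converges in $\Leb_2(-2\pi, 2\pi)$ uniformly for $|z| < \rho$. Its sum $f$ is therefore a holomorphic function of $z$ with values in this space, and $\| f \|^2 \le C \sum \eta_n^2 \le C K^4$. It follows that, for every $x$, the function $F(x, \cdot) \in \Leb_2(0, x)$ and the Hilbert--Schmidt operator $\mathbf{F}_x$ depend holomorphically on $z$, and that $\| F(x, \cdot) \| \le 2 \| f \|$.

To estimate the operator norm of $\mathbf{F}_x$, consider the map $U_z \colon \ell_2 \to \Leb_2$ given by $U_z \xi := \sqrt{2 / \pi} \sum \xi_n \sin k_n t$. The map $U_0$ is unitary, and (\ref{eq:DE}) implies $\| U_z - U_0 \| \le C / \nu$. By (\ref{eq:f}),
\begin{equation*}
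  \mathbf{F}_\pi = U_z \diag (a_n) \, U_z^T - U_0 U_0^T,
\end{equation*}
where the transpose is taken without complex conjugation. Hence $\| \mathbf{F}_x \| \le \| \mathbf{F}_\pi \| \le C / \nu \le 1/2$ for large $\nu$. The Neumann series now shows that the function $\Gamma(x)$ in (\ref{eq:Gamma}) is continuous in $x$, holomorphic in $z$, and bounded by $8 \| f \|^2$. The right-hand side of (\ref{eq:GL}) is the required extension.
\end{proof}

We can now transfer the information in Lemma~\ref{lem:taylor} from a Taylor coefficient to an actual real potential. Write
\begin{equation*}
  P(w)^r = \sum_m b_m w^m.
\end{equation*}

\begin{theorem} \label{thm:estimate}
  Let $\nu$ be sufficiently large, and let $\mathcal{M}$ be a nonempty set of indices $m$ with $b_m \ne 0$. Then there exists $z \in (-\rho, \rho)$ such that
\begin{equation*}
  K \sum_{m \in \mathcal{M}} |b_m| \le C (\log K)^{2r} \left( 1 + \left( \frac{\# \mathcal{M}}{K} \right)^{1 - 1/p} \| \E q_z \|_p \right)
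\end{equation*}
for all $1 \le p \le \infty$.
\end{theorem}
\begin{proof}
The function $\phi := (\psi^{*r})'$ is supported in $(0, 1)$ and is not identically zero. By (\ref{eq:V}),
\begin{equation*}
  (V^{*r})'(x) = K^2 \sum_m b_m \phi \left( K (x - r x_0) - m \right),
\end{equation*}
and the nonzero terms have disjoint supports inside $(1 - 1/r, 1)$. We apply Lemma~\ref{lem:continuation} to
\begin{equation*}
  g(x) := \sum_{m \in \mathcal{M}} (\sgn b_m) \, \phi \left( K (x - r x_0) - m \right).
\end{equation*}
Since $\| g' \|_\infty \le C K$, we have $|\Lambda| \le C K^5$ in the disk $|z| < \rho$. Lemma~\ref{lem:taylor} gives
\begin{equation} \label{eq:coefficient}
  \frac{\Lambda^{(r)}(0)}{r!} = \left| \binom{1/2}{r} \right| \| \phi \|_2^2 \, K \sum_{m \in \mathcal{M}} |b_m|.
\end{equation}

Let $H$ be the supremum of $|\Lambda|$ on $(-\rho, \rho)$. In the upper and the lower half of the disk, the harmonic measure of the semicircle at the point $z$ is
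\begin{equation*}
  \omega(z) = \frac{2}{\pi} \left| \arg \frac{\rho + z}{\rho - z} \right| \le \frac{2 |z|}{\rho}.
\end{equation*}
The two-constants theorem \cite[Section 4.3]{R95} and the inequality $\log K \le C \nu$ therefore show that
\begin{equation*}
  |\Lambda(z)| \le (1 + H)^{1 - \omega(z)} (C K^5)^{\omega(z)} \le C (1 + H), \qquad |z| \le \rho / \nu.
\end{equation*}
By Cauchy's estimate, the number (\ref{eq:coefficient}) does not exceed
\begin{equation*}
  C (\nu / \rho)^r (1 + H) \le C (\log K)^{2r} (1 + H).
\end{equation*}
Finally, choose $z \in (-\rho, \rho)$ with $|\Lambda(z)| \ge H / 2$. The function $g$ is bounded by $C$ and its support has measure at most $\# \mathcal{M} / K$, so H\"{o}lder's inequality gives $H \le C (\# \mathcal{M} / K)^{1 - 1/p} \| \E q_z \|_p$.
\end{proof}

\section{Applications} \label{sec:applications}

Theorem~\ref{thm:estimate} reduces our problem to a computation with the coefficients of $P^r$. With the choice (A) one of these coefficients is large, and with the choice (B) there are many of them.

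\subsection{Exponents greater than two} \label{ss:large}

In case (A) we have $K = 8 N$ and $c_{2N - 1 - m} = c_m$. Therefore
\begin{equation*}
  b_{2N-1} = \sum_{m=0}^{2N-1} c_m^2 = 2.
\end{equation*}
Theorem~\ref{thm:estimate} with $\mathcal{M} = \{ 2N - 1 \}$, combined with (\ref{eq:size}), now yields our first family of examples.

\begin{theorem} \label{thm:large}
  For arbitrarily large $K$ there exists $q \in \mathscr{D}$ such that
\begin{equation*}
  \| q \|_\infty \le C K^{3/2}, \qquad \| \E q \|_p \ge \frac{K^{2 - 1/p}}{C (\log K)^4}, \quad 2 < p \le \infty.
\end{equation*}
In particular, for $p > 2$ the ratio $\| \E q \|_p / (1 + \| q \|_\infty)^\kappa$ is unbounded on $\mathscr{D}$ whenever $0 < \kappa < \frac{4}{3} - \frac{2}{3p}$.
\end{theorem}

\subsection{Exponents smaller than two} \label{ss:small}

In case (B) we expand the $r$-th power of (\ref{eq:P}) by the multinomial formula. Consider the term in which the $l$-th summand occurs $n_l$ times, where $n_1 + \ldots + n_r = r$. Its exponents lie in the interval
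\begin{equation*}
  \left[ r N^r n, \ r N^r (n + 1) \right), \qquad n := \sum_{l=1}^r n_l (r + 1)^{l-1}.
\end{equation*}
The numbers $n_l$ are the digits of $n$ in base $r + 1$, so different terms occupy disjoint intervals and cannot cancel. The term with $n_1 = \ldots = n_r = 1$ is
\begin{equation*}
  r! \, N^{-r/2} \, w^{m_1 + \ldots + m_r} \prod_{l=1}^r R_\nu \left( w^{N^{l-1}} \right).
\end{equation*}
By the uniqueness of expansions in base $N$, it consists of $N^r$ distinct monomials with coefficients $\pm r! \, N^{-r/2}$. Let $\mathcal{M}$ be the set of their exponents. Since $K = r^3 (r+1)^r N^r$, we have
\begin{equation*}
  \sum_{m \in \mathcal{M}} |b_m| = r! \, N^{r/2} \ge C^{-1} K^{1/2}, \qquad N / K \le K^{1/r - 1}.
\end{equation*}
We apply Theorem~\ref{thm:estimate} with $p = 1$ and use (\ref{eq:size}) again. This proves the first assertion of the next theorem, and the second follows on taking $r$ large.

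\begin{theorem} \label{thm:small}
  Let $r \ge 2$. For arbitrarily large $K$ there exists $q \in \mathscr{D}$ such that
\begin{equation*}
  \| \E q \|_1 \ge \frac{K^{3/2}}{C (\log K)^{2r}}, \qquad \| q \|_s \le C K^{\frac{3}{2} - \left( 1 - \frac{1}{r} \right) \left( \frac{1}{s} - \frac{1}{2} \right)}, \quad 1 \le s \le 2.
\end{equation*}
In particular, for $1 \le s < 2$ the ratio $\| \E q \|_1 / (1 + \| q \|_s)^\kappa$ is unbounded on $\mathscr{D}$ whenever $0 < \kappa < \frac{3s}{4s - 2}$.
\end{theorem}

\begin{remark}
  The case $s = 2$ shows that these potentials attain the bound $\| \E q \|_1 \le \sqrt{\pi} \, \| q \|_2$, which follows from (\ref{eq:PT}), up to a power of the logarithm. We do not know whether the ranges of $\kappa$ in Theorems~\ref{thm:large} and~\ref{thm:small} are the largest possible.
\end{remark}

\subsection{Admissible pairs of exponents} \label{ss:main}

Both ranges contain $\kappa = 1$. If $p > 2$, then Theorem~\ref{thm:large} and the inequality $\| q \|_s \le \pi \| q \|_\infty$ rule out (\ref{eq:question}) for every $s$. If $s < 2$, then Theorem~\ref{thm:small} and the inequality $\| \E q \|_1 \le \pi \| \E q \|_p$ rule it out for every $p$. In the remaining case, (\ref{eq:PT}) and H\"{o}lder's inequality give $\| \E q \|_p \le \pi^{1/p - 1/s} \| q \|_s$. We have thus proved our main result.

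\begin{theorem} \label{thm:main}
  Let $1 \le p, s \le \infty$. Then
\begin{equation*}
  \sup_{q \in \mathscr{D}} \frac{\| \E q \|_p}{1 + \| q \|_s} < \infty
\end{equation*}
if and only if $p \le 2 \le s$. In particular, the symmetric potential minimizes the $\Leb_p$ norm on every isospectral set, either exactly or up to a fixed factor, if and only if $p = 2$.
\end{theorem}

\subsection{Inverse problem by finitely many eigenvalues} \label{ss:finite}

Let $1 < p \le \infty$, let $q_0 \in \Leb_p$ be real, and let $\mu_1 < \ldots < \mu_m$ be given. We call a real potential $v \in \Leb_p$ \emph{admissible} if $\lambda_n(v) = \mu_n$ for $1 \le n \le m$. The inverse optimal spectral problem asks for an admissible potential at which the infimum
\begin{equation} \label{eq:optimal}
  d := \inf \left\{ \| v - q_0 \|_p \colon v \text{ is admissible} \right\}
\end{equation}
is attained. Each $\lambda_n$ is sequentially continuous with respect to weak convergence in $\Leb_p$ for $1 < p < \infty$ (see, e.g., \cite[Lemma 2.1]{V26}), and hence also with respect to weak$^*$ convergence in $\Leb_\infty$. Therefore a solution exists as soon as there is an admissible potential. For $p = 2$ and $q_0 = 0$, Theorem~\ref{thm:PT} shows that every solution is symmetric. No other exponent has this property.

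\begin{theorem} \label{thm:finite}
  Let $1 < p \le \infty$ with $p \ne 2$, let $q_0 \in \Leb_p$ be any symmetric potential, and let $\tau \ge 1$. There exists $q \in \mathscr{D}$ such that, for all sufficiently large $m$ and the data $\mu_n = \lambda_n(q)$, $1 \le n \le m$, every symmetric admissible potential $v$ satisfies
\begin{equation*}
  \| v - q_0 \|_p > \tau d.
\end{equation*}
In particular, the problem (\ref{eq:optimal}) with these data has at least two solutions, and none of its solutions is symmetric.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} with $s = p$, there is $q \in \mathscr{D}$ with $\| \E q \|_p > \tau \| q \|_p + (\tau + 1) \| q_0 \|_p$. Then
\begin{equation} \label{eq:gap}
  \| \E q - q_0 \|_p > \tau \| q - q_0 \|_p.
\end{equation}
The potential $q$ is admissible for every $m$, so $d \le \| q - q_0 \|_p$. Suppose that for infinitely many $m$ there is a symmetric admissible potential $v_m$ with $\| v_m - q_0 \|_p \le \tau \| q - q_0 \|_p$. A subsequence converges weakly (weakly$^*$ if $p = \infty$) to a symmetric $v \in \Leb_p$ that satisfies the same inequality. All eigenvalues of $v$ coincide with those of $q$. A symmetric summable potential is determined by its Dirichlet spectrum \cite{B46}, \cite{L49}, so $v = \E q$. This contradicts (\ref{eq:gap}) and proves the first assertion.

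Since $\tau \ge 1$, no solution of (\ref{eq:optimal}) is symmetric. If $v(x)$ is a solution, then $v(\pi - x)$ is another one, because $q_0$ is symmetric.
\end{proof}

\begin{remark}
  For $p = 1$ the problem (\ref{eq:optimal}) is naturally posed for finite signed measures on $(0, \pi)$ with the total variation norm. Theorem~\ref{thm:finite} holds in this setting too, for every symmetric $q_0 \in \Leb_1$. In the proof one takes a weak$^*$ limit in the space of measures on $[0, \pi]$ and discards its atoms at the endpoints, which does not change the spectrum or increase the distance to $q_0$. The two facts needed are the sequential weak$^*$ continuity of the eigenvalues and the unique determination of a symmetric measure without endpoint atoms by its Dirichlet spectrum; see \cite[Lemma 2.10 and Theorem 5.2]{ZQC26}.
\end{remark}

\end{document}
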